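# Min-Power Steiner Tree by a Knockout Tournament

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandoni gave a randomized algorithm for min-power Steiner tree with expected ratio $3\ln4-\frac94+\varepsilon\approx1.909$. We give a short, self-contained proof of a stronger statement: deterministic local search achieves ratio $2\ln4-1+\varepsilon\approx1.773$. The proof uses no linear program and no separate decomposition theorem. Its main step is a random knockout tournament among the terminals of an optimal tree.

## 1. Introduction

We are given a connected graph $G=(V,E)$, costs $c:E\to\mathbb Q_{\ge0}$, and a set $R\subseteq V$ of $n\ge2$ terminals. For a subgraph $F$, let $p_F(v)$ be the largest cost of an edge of $F$ at $v$, or $0$ if there is none. The *power* of $F$ is $p(F)=\sum_v p_F(v)$. The min-power Steiner tree problem asks for a tree that contains $R$ and has minimum power. We call this minimum $\mathrm{OPT}$.

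**Previous results.** The $(\ln4+\varepsilon)$-approximation for min-cost Steiner tree of Byrka, Grandoni, Rothvoß and Sanità [3] gives ratio $2\ln4+\varepsilon$ for power. For the spanning case $R=V$, Althaus et al. [1] obtained $\frac53+\varepsilon$. Grandoni [5] improved these ratios to $3\ln4-\frac94+\varepsilon$ and $\frac32+\varepsilon$, both in expectation. I know of no later improvement or simpler proof.

**What is new.** Put $\rho=2\ln4-1<1.773$.

> **Theorem.** For every fixed $\varepsilon>0$, min-power Steiner tree has a deterministic polynomial-time $(\rho+\varepsilon)$-approximation algorithm.

Since $\rho<3\ln4-\frac94$, this implies the main theorem of [5]. The proof in [5] has four parts:

1. a two-stage decomposition theorem;
2. a hypergraphic linear program, solved again in each round of a randomized rounding;
3. a random edge-deletion lemma imported from [3];
4. an analysis of the distribution of unions of witness sets, combined with a three-way classification of edges.

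We replace parts 2 and 3 by local search, as Traub and Zenklusen [7] did for min-cost Steiner tree. The new step is Lemma 1, which replaces parts 1 and 4 together. We view the witness tree as a knockout tournament. The matches that need a given power level at a given vertex then lie on one short path of the tournament bracket. This single fact yields both the ratio and the decomposition.

No outside approximation result is used. Section 6 shows that the same argument also gives the other two theorems of [5] and answers a question asked there.

**Credit for the ingredients.** The harmonic potential goes back to Rosenthal [6] and was used for Steiner trees in [4, 7]. The tournament is a form of the random witness tree of [3], with edges ordered by cost as in [5]. Cutting every $h$-th level is due to Borchers and Du [2]. Lemma 2 adapts the analysis of [7], using a standard spanning tree inequality (compare [8]). Lemma 3 adapts the enumeration of small components sketched in [5].

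## 2. Links and the potential

Scale the costs to be integers. A *link* is a walk in $G$ between two distinct terminals. We also regard it as an edge joining its two ends in a multigraph on $R$. A *link tree* is a set of $n-1$ links that forms a spanning tree on $R$.

For a set $A$ of links, let $p(A)$ be the power of their union in $G$. The union of a link tree $T$ contains a Steiner tree, whose power is at most $p(T)$. So it suffices to find a link tree of small power.

A *resource* is a pair $(v,t)\in V\times[0,\infty)$. A link *uses* $(v,t)$ if it has an edge at $v$ of cost greater than $t$. The *load* $\ell_A(v,t)$ is the number of links of $A$ that use $(v,t)$. Write $\int f$ for $\sum_v\int_0^\infty f(v,t)\,dt$. Then $p(A)=\int \mathbf 1[\ell_A\ge1]$. Define the *potential*
$$
\Phi(A)=\int H(\ell_A),\qquad\text{where } H(i)=1+\tfrac12+\dots+\tfrac1i,\quad H(0)=0 .
$$
The function $H$ is increasing and subadditive, and
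$$
p(A)\le\Phi(A)\le|A|\,p(A). \tag{1}
$$

Our algorithm will exchange a constant number of links at a time so as to decrease $\Phi$.

## 3. The tournament

**Lemma 1.** *Let $S$ be a Steiner tree all of whose leaves are terminals, and let $h\ge1$ be an integer. There is a link tree consisting of paths of $S$, and a partition of it into blocks $A_1,\dots,A_m$ of fewer than $2^h$ links each, such that*
$$
\sum_j\Phi(A_j)\le\Big(\rho+\frac{2H(h)}h\Big)\,p(S).
$$

*Proof.* Root $S$ at a terminal. Charging each edge to its lower end shows that the total edge cost satisfies $c(S)\le p(S)$.

*The matches.* Working from the leaves up, we give each vertex $v$ a *champion*, which is a terminal in its subtree. Form a line at $v$. First comes $v$ itself, if it is a terminal. Then come the champions of the children $u$ of $v$, in nondecreasing order of $c(vu)$. The first in line plays the second, the winner plays the third, and so on. The survivor is the champion of $v$. Each match is decided by an independent fair coin.

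Identify each match with the path of $S$ between its two players. Every terminal except the overall winner loses exactly once, and following the relation "lost to" leads to the overall winner. So the matches form a link tree.

*The blocks.* The *bracket* is the rooted tree on the matches in which the parent of a match is the next match of its winner. Each match has at most two children, namely the previous matches of its two players.

Choose $q\in\{0,\dots,h-1\}$ uniformly and independently of the coins. Cut every match of depth $\equiv q\pmod h$ from its parent, and let the blocks be the resulting components. Each block has at most $h$ levels, and hence fewer than $2^h$ matches. Each edge of the bracket is cut with probability $1/h$.

*The users of one resource.* Only resources $(v,t)$ with $t<p_S(v)$ can be used. Fix one, and let $b=b(v,t)$ be the number of children $u$ of $v$ with $c(vu)>t$.

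- Consider the match at $v$ whose later player in the line comes from the child $u$. Its most expensive edge at $v$ is $vu$, by the order of the line. So among the matches at $v$, only the last $b$ can use $(v,t)$.
- A match held elsewhere contains $v$ only if it is held above $v$ and one of its players comes from the subtree of $v$. That player is the champion of $v$.

Let $Y$ be the number of matches that the champion of $v$ plays above $v$. If it is the overall winner, let it go on tossing a coin until it loses, and count these tosses in $Y$ too. Then $\Pr[Y=i]=2^{-i}$ for all $i\ge1$, so
$$
\mathbb E\,Y=2,\qquad
\mathbb E\,H(Y)=\sum_{i\ge1}\frac{\Pr[Y\ge i]}i=\ln4,\qquad
\mathbb E\,\frac1{Y+1}=\sum_{i\ge1}\frac{2^{-i}}{i+1}=\ln4-1 .
$$

List the last $b$ matches at $v$ (all of them, if there are fewer), followed by the matches of $v$'s champion above $v$. Each match in this list is a child of the next one in the bracket. Thus **all users of $(v,t)$ lie on one upward path of the bracket, which has at most $b+Y$ matches.**

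Let $Z$ be the number of cut edges on this path. Then $\mathbb E\,Z\le\mathbb E[b+Y-1]/h=(b+1)/h$. The blocks split the path into at most $Z+1$ pieces, each with at most $h$ matches. Bounding the size of one piece by $b+Y$ and the others by $h$ gives
$$
\sum_jH\big(\ell_{A_j}(v,t)\big)\;\le\;H(b+Y)+Z\,H(h)\;\le\;H(Y)+\frac b{Y+1}+Z\,H(h). \tag{2}
$$
The expectation of the right side is at most $\ln4+(\ln4-1)\,b+(b+1)H(h)/h$.

*Summing.* Over the resources with $t<p_S(v)$, the constant $1$ integrates to $p(S)$. The function $b$ integrates to $c(S)\le p(S)$, because each edge is counted only at its upper end. Therefore
$$
\mathbb E\sum_j\Phi(A_j)\le\Big(\ln4+(\ln4-1)+\frac{2H(h)}h\Big)p(S),
$$
and some outcome meets this bound. ∎

## 4. Exchanging links

**Lemma 2.** *Let $T$ be a link tree, and let $A_1,\dots,A_m$ partition any link tree. There are sets $D_j\subseteq T$ such that each $T_j=(T\setminus D_j)\cup A_j$ is a link tree and*
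$$
p(T)\le\sum_j\Phi(A_j)+\sum_j\big(\Phi(T)-\Phi(T_j)\big).
$$

*Proof.* Share each resource equally among its users in $T$. That is, for $P\in T$ let $w(P)$ be the integral of $1/\ell_T$ over the resources used by $P$. The total weight is $w(T)=p(T)$.

We have $H(\ell)-H(\ell-d)\ge d/\ell$ for $1\le d\le\ell$. So deleting a set $D_j$ from $T$ lowers $\Phi$ by at least $w(D_j)$. By subadditivity, adding $A_j$ then raises $\Phi$ by at most $\Phi(A_j)$. Hence
$$
w(D_j)\le\Phi(A_j)+\Phi(T)-\Phi(T_j),
$$
and it suffices to choose the $D_j$ so that $\sum_jw(D_j)\ge w(T)$.

Start from the forest $A_j$ and scan $T$ in nondecreasing order of weight. Accept a link unless its ends are already connected in the current forest on $R$. Let $D_j$ be the set of rejected links. Then $T_j$ is a link tree.

Fix $\theta\ge0$ and put $L=\{P\in T:w(P)\le\theta\}$. Let $\kappa(F)$ denote the number of components of the multigraph $(R,F)$. After $L$ has been scanned, $\kappa(L)-1$ links of $T$ remain, and exactly $\kappa(L\cup A_j)-1$ of them will be accepted. So
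$$
|D_j\setminus L|=\kappa(L)-\kappa(L\cup A_j).
$$
Now add $A_1,\dots,A_m$ to $L$ in turn. The number of components falls from $\kappa(L)$ to $1$. At step $j$ it falls by at most $\kappa(L)-\kappa(L\cup A_j)$, since a link that closes a cycle still does so when more links are present. Therefore
$$
\sum_j|D_j\setminus L|\ge\kappa(L)-1=|T\setminus L| .
$$
Integrating over $\theta\ge0$ gives $\sum_jw(D_j)\ge w(T)$. ∎

## 5. The algorithm

To search for exchanges in polynomial time, we restrict the links to a short list.

**Lemma 3.** *For fixed $k\ge1$, one can compute in polynomial time a list $\mathcal L$ of links, containing a link between any two terminals, with the following property. Let $A$ be a set of at most $k$ links that are paths of one tree in $G$. Then these links can be replaced by links of $\mathcal L$ with the same ends, so that the new set $A'$ has $\Phi(A')\le\Phi(A)$.*

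*Proof.* An *arc* is an edge with a direction. Two consecutive arcs $e,f$ of a walk form a *turn* at the vertex between them, of cost $\max\{c(e),c(f)\}$. Let $\lambda(W)$ be the total cost of the turns of a walk $W$.

For each choice of a first and a last arc, fix a walk that minimizes $\lambda$. This is a shortest path computation in the digraph whose nodes are the arcs and whose edges are the turns. Call these walks and their reversals *basic*. Let $\mathcal L$ consist of the $|E|^{O(k)}$ links that are concatenations of at most $4k$ basic walks. Any two terminals are joined by a basic walk.

The union of $A$ is a forest. Call a vertex *key* if it is an end of a link of $A$ or has degree at least $3$ in this forest. There are at most $2k$ ends, and they include all leaves, so there are fewer than $4k$ key vertices. They cut the forest into fewer than $4k$ paths, which we call *segments*. Each link of $A$ is a concatenation of distinct segments.

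Let $\mu_\sigma$ be the number of links of $A$ that contain the segment $\sigma$, and let $K$ be the set of resources at key vertices. Then
$$
\Phi(A)=\int_KH(\ell_A)+\sum_\sigma H(\mu_\sigma)\,\lambda(\sigma).
$$
Replace each segment $\sigma$, in all links that contain it, by the basic walk $\sigma'$ fixed for its first and last arcs. This gives $A'\subseteq\mathcal L$, and $\lambda(\sigma')\le\lambda(\sigma)$.

Suppose a new link uses $(v,t)$. Then either $v$ is key and the old link also uses $(v,t)$, or one of the new link's pieces $\sigma'$ has a turn at $v$ of cost greater than $t$. So
$$
\ell_{A'}(v,t)\le\mathbf 1[v\text{ is key}]\;\ell_A(v,t)+\sum_\sigma\ \sum_{\substack{\text{turns of }\sigma'\text{ at }v\\ \text{of cost}>t}}\mu_\sigma .
$$
Apply $H$, use subadditivity, and integrate:
$$
\Phi(A')\le\int_KH(\ell_A)+\sum_\sigma H(\mu_\sigma)\,\lambda(\sigma')\le\Phi(A).\qquad ∎
$$

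We may assume that $\varepsilon\le1$ is rational. Put $\delta=\varepsilon/4$, choose $h$ with $2H(h)/h\le\delta$, and put $k=2^h$.

> **Algorithm.** Start with any link tree $T\subseteq\mathcal L$. While some link tree $T'\subseteq\mathcal L$ has $|T'\setminus T|\le k$ and $\Phi(T')<(1-\delta/n^2)\,\Phi(T)$, replace $T$ by $T'$. Output a Steiner tree contained in the union of $T$.

**Proof of the Theorem.** Each iteration examines polynomially many candidates $T'$. Their potentials are easy to compute, since loads change only when $t$ is an edge cost. By (1), the potential starts at no more than $n|V|\max_ec(e)$, and it is at least $1$ unless it is $0$. So the number of iterations is polynomial in the input size.

Let $T$ be the final link tree. Take an optimal Steiner tree and prune it until all its leaves are terminals. Apply Lemma 1 to it, and then Lemma 3 to each block. This gives a link tree inside $\mathcal L$, partitioned into $m<n$ blocks $A_j$ of at most $k$ links each, with
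$$
\sum_j\Phi(A_j)\le(\rho+\delta)\,\mathrm{OPT}.
$$
Each tree $T_j$ of Lemma 2 was a candidate when the algorithm stopped. Hence, using (1),
$$
\Phi(T)-\Phi(T_j)\le\delta\,\Phi(T)/n^2\le\delta\,p(T)/n .
$$
Lemma 2 now gives $p(T)\le(\rho+\delta)\,\mathrm{OPT}+\delta\,p(T)$. Therefore
$$
p(T)\le\frac{\rho+\delta}{1-\delta}\,\mathrm{OPT}\le(\rho+\varepsilon)\,\mathrm{OPT}.\qquad ∎
$$

## 6. Two by-products

Neither result in this section is needed for the Theorem. The first is a deterministic version of Theorem 3 of [5].

**Corollary 4.** *If $R=V$, the same algorithm has ratio $\frac32+\varepsilon$.*

*Proof.* In Lemma 1, discard the coins and let each vertex $v$ win all matches held at $v$. Then $v$ is its own champion and plays at most one match above $v$. So (2) holds with $Y=1$, and its right side becomes $1+b/2+Z\,H(h)$. The rest of the proof is unchanged, with $\frac32$ in place of $\rho$. ∎

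The second concerns decompositions. As in [5], attach pendant edges of cost zero so that the terminals of $S$ are exactly its leaves. A *$k$-decomposition* of $S$ is a family of subtrees that cover $S$, each with at most $k$ terminals, such that the incidence graph between subtrees and terminals is a tree.

Theorem 2 of [5] gives an $h^h$-decomposition of total power at most $(1+14/h)\,p(S)$. That paper asks whether $2^{O(h)}$ terminals per subtree suffice for a factor of $1+O(1/h)$. They do.

**Corollary 5.** *For every integer $h\ge1$, the tree $S$ has a $2^h$-decomposition of total power at most $(1+2/h)\,p(S)$.*

*Proof.* In the construction of Lemma 1, let $C_j$ be the union of the paths in the block $A_j$. Adjacent matches of the bracket share a player, so $A_j$ is a subtree of the link tree, on at most $2^h$ terminals. Thus $C_j$ is a subtree of $S$ containing exactly these terminals.

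The blocks partition the edges of the link tree into subtrees, so the incidence graph is a tree. The $C_j$ cover $S$ because together they connect all its leaves.

Each resource is used by at most $Z+1$ blocks, and $\mathbb E\,Z\le(b+1)/h$. Integrating as in Lemma 1 gives
$$
\mathbb E\sum_jp(C_j)\le p(S)+\frac{c(S)+p(S)}h\le\Big(1+\frac2h\Big)p(S),
$$
and some outcome meets this bound. ∎

## References

1. E. Althaus, G. Călinescu, I. Măndoiu, S. Prasad, N. Tchervenski, A. Zelikovsky. Power efficient range assignment for symmetric connectivity in static ad hoc wireless networks. *Wireless Networks* 12(3):287–299, 2006.
2. A. Borchers, D.-Z. Du. The $k$-Steiner ratio in graphs. *SIAM Journal on Computing* 26(3):857–869, 1997.
3. J. Byrka, F. Grandoni, T. Rothvoß, L. Sanità. Steiner tree approximation via iterative randomized rounding. *Journal of the ACM* 60(1), 2013.
4. M. Goemans, N. Olver, T. Rothvoß, R. Zenklusen. Matroids and integrality gaps for hypergraphic Steiner tree relaxations. *STOC* 2012. arXiv:1111.7280.
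5. F. Grandoni. On min-power Steiner tree. *ESA* 2012. arXiv:1205.3605.
6. R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. *International Journal of Game Theory* 2:65–67, 1973.
7. V. Traub, R. Zenklusen. Local search for weighted tree augmentation and Steiner tree. *SODA* 2022. arXiv:2107.07403.
8. A. Zelikovsky. Better approximation bounds for the network and Euclidean Steiner tree problems. Technical report, University of Virginia, 1996.
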